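\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\ograd}{\overline\nabla}

\begin{document}

\title[Korn inequalities in rearrangement-invariant spaces]{Korn inequalities in rearrangement-invariant spaces and the rank of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairs of rearrangement-invariant spaces supporting a trace-free Korn inequality are characterized, both under zero boundary conditions and on John domains. The characterization holds for every first-order elliptic operator which annihilates a matrix of rank two, and for no other. For the remaining elliptic operators, half of the usual logarithmic loss near $L^1$ is shown to be enough. This improvement is optimal for the twistor operator, whose Korn inequalities are characterized as well.
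\end{abstract}

\maketitle

\section{Introduction}

Models of elasticity and of fluid flow often provide bounds for only a part of the gradient of a vector field $u$, such as the symmetric gradient $\cE u$ or its trace-free part $\cE^Du$. Korn inequalities recover the rest. For instance, if $\Omega\subset\R^n$ is bounded and open, and $1<p<\infty$, then
\begin{equation}\label{classical}
\|\nabla u\|_{L^p(\Omega)}\le C\|\cE^Du\|_{L^p(\Omega)}
\end{equation}
for every $u$ vanishing on $\partial\Omega$ \cite{Re}. Inequalities of this kind fail for $p=1$ \cite{Or,CFM,KK} and for $p=\infty$ \cite{LM}.

Near these endpoints, a weaker norm has to be used on the left-hand side. Following work on $\cE$ in \cite{BD,Ci}, Breit, Cianchi and Diening \cite{BCD} determined the admissible pairs of Orlicz spaces. For $n\ge3$, they proved that $\|\nabla u\|_{L^B}\le C\|\cE^Du\|_{L^A}$ if and only if
\begin{equation}\label{bcd}
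t\int_{t_0}^t\frac{B(s)}{s^2}\,ds\le A(ct)\quad\text{and}\quad
t\int_{t_0}^t\frac{\wt A(s)}{s^2}\,ds\le \wt B(ct)\qquad\text{for }t\ge t_0,
\end{equation}
for some $c,t_0>0$. They also treated unrestricted boundary values on domains with the cone property. In particular, a bound for $\nabla u$ in $L^1$ requires $\cE^Du\in L\log L$.

The theory has since been developed for general operators $\bA u=\cA(\nabla u)$, with $\cA$ linear. Korn inequalities on John domains, in spaces where singular integrals are bounded, are proved in \cite{DG}, which extends \cite{DRS}. Sufficient conditions on two Young functions appear in \cite{EL,GST}, and Sobolev embeddings for $\cE$ in rearrangement-invariant spaces in \cite{BC}. Cassese \cite{Ca1,Ca2} showed that the constant in \eqref{classical} is of order $(p-1)^{-1}$ as $p\to1$. His lower bounds apply to a class of operators taking equal values at two rank-one matrices. In a related problem for polynomials of degree $d$, Kazaniecki and Wojciechowski \cite{KW} obtained lower bounds $(\log d)^\phi$ with $\phi<1$, against the upper bound $\log d$ from singular integrals.

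The present paper strengthens the main theorem of \cite{BCD} in two respects. First, the characterization is extended from Orlicz spaces to all rearrangement-invariant spaces, and from the cone property to John domains. Second, we determine exactly which operators obey it. The answer depends on the number
\[
\varrho(\bA)=\min\{\operatorname{rank}J:\ J\neq0,\ \cA J=0\}.
\]
Conditions \eqref{bcd} characterize the Korn inequality for $\bA$ if and only if $\varrho(\bA)=2$, as is the case for $\cE$ and $\cE^D$. If $\varrho(\bA)\ge3$, then stronger inequalities hold, such as
\begin{equation}\label{half}
\|\nabla u\|_{L^1(\Omega)}\le C\|\bA u\|_{L(\log L)^{1/2}(\Omega)},
\end{equation}
and the $L^p$ constant is $O((p-1)^{-1/2})$ as $p\to1$. We are not aware of an earlier Korn inequality with less than a full logarithmic loss. These bounds are optimal for the twistor operator in $\R^3$, the analogue of $\cE^D$ for spinors. We do not claim that they are optimal for each single operator with $\varrho(\bA)\ge3$.

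The reason behind \eqref{half} is that, when $\varrho(\bA)\ge3$, a rank-one matrix $M$ is a smooth nonlinear function $\Phi(\cA M)$ of its image. The difference $\nabla u-\Phi(\bA u)$ then oscillates only where the direction of $\bA u$ does, and these oscillations are square summable in terms of $\|\bA u\|_{L^1}$. The idea of measuring them by the defect in the triangle inequality has precedents in martingale theory \cite{Bo,ASW}.

\section{Function spaces}

Throughout, $\Omega$ is a bounded open set in $\R^n$, $n\ge2$, rescaled so that $|\Omega|=1$. Functions on $\Omega$ or on $(0,1)$ are continued by $0$. We denote by $f^*$ the decreasing rearrangement of $|f|$, and set $f^{**}(s)=\frac1s\int_0^sf^*$.

Let $X$ be a rearrangement-invariant Banach function space on $(0,1)$, briefly an r.i.\ space, and let $X'$ be its associate space. For $f$ defined on $\Omega$, or on any probability space, we write $\|f\|_X=\|f^*\|_X$. The following facts can be found in \cite[Chapters 2 and 3]{BS}. One has
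\[
\|f\|_X=\sup_{\|g\|_{X'}\le1}\int_0^1f^*g^*\,ds,\qquad \|f\|_{L^1}\|1\|_X\le\|f\|_X,
\]
and $\|f^*(\beta\,\cdot)\|_X\le\beta^{-1}\|f\|_X$ for $0<\beta\le1$. If $f^{**}\le h^{**}$, then $\int f^*g^*\le\int h^*g^*$ for every $g$ (Hardy's lemma), and hence $\|f\|_X\le\|h\|_X$. Moreover, $(Rf)^{**}\le Cf^{**}$ if $R$ is a linear operator bounded in $L^1$ and in $L^\infty$. Finally, the uncentered maximal operator $\cM$ in $\R^n$ satisfies $(\cM f)^*\le c_0f^{**}$, with $c_0=c_0(n)$.

For $q\in\{1,2\}$, define
\[
H_qg(s)=\Big(\int_s^\infty g^*(r)^q\,\frac{dr}r\Big)^{1/q},\qquad S_qg=g^{**}+H_qg .
\]
We shall use that
\begin{equation}\label{equiv}
\tfrac13S_qg(s)\le\Big(\int_s^\infty g^{**}(r)^q\,\frac{dr}r\Big)^{1/q}\le S_qg(s).
\end{equation}
Indeed, $g^{**}(r)=\frac srg^{**}(s)+\int_0^1g^*(\theta r)\chi_{\{\theta r>s\}}\,d\theta$ for $r>s$. Minkowski's inequality gives the upper bound. The lower one holds since $g^{**}(r)\ge\max\{g^*(r),\frac srg^{**}(s)\}$.

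A Young function is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$, which is not constant on $(0,\infty)$. Its conjugate is $\wt A(t)=\sup_{r\ge0}(rt-A(r))$. The Orlicz space $L^A$ carries the Luxemburg norm, and $(L^A)'=L^{\wt A}$ up to equivalent norms.

Let $W$ be a Euclidean space, let $\cA:\R^{N\times n}\to W$ be linear and not injective, and set $\bA u=\cA(\nabla u)$. The space $E^\bA X(\Omega)$ consists of those $u:\Omega\to\R^N$ such that $u$ and the distribution $\bA u$ belong to $X$. Its subspace $E^\bA_0X(\Omega)$ is defined by requiring that $\bA$, applied in $\R^n$ to the continuation of $u$, yields the continuation of $\bA u$. The spaces $W^1X(\Omega)$ and $W^1_0X(\Omega)$ are defined in the same way, with $\nabla$ in place of $\bA$.

The operator $\bA$ is elliptic if $\varrho(\bA)\ge2$. If instead $\cA(a\otimes\xi)=0$ with $a,\xi\ne0$, then the fields $k^{-1}\phi(x)\sin(k\xi\cdot x)a$, with $\phi\in C_0^\infty(\Omega)$ and $k\to\infty$, rule out every Korn inequality. For elliptic $\bA$ we put
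\[
q(\bA)=1\quad\text{if }\varrho(\bA)=2,\qquad q(\bA)=2\quad\text{if }\varrho(\bA)\ge3 .
\]
Let $\Sigma$ be the space of solutions to $\bA w=0$ in $\R^n$. If $\dim\Sigma<\infty$, then $\bA$ is elliptic and $\Sigma$ consists of polynomials. Moreover, for every ball $\cB$ of radius $r$ and every $u\in E^\bA L^1(\cB)$, there is $w\in\Sigma$ such that
\begin{equation}\label{poinc}
\int_\cB|u-w|\,dx\le Cr\int_\cB|\bA u|\,dx,
\end{equation}
with $C=C(\bA)$; see \cite[Sections 2 and 3]{BDG}.

One has $\varrho(\cE)=\varrho(\cE^D)=2$, whereas $\varrho=n$ for the deviatoric gradient $\nabla u-\frac1n(\operatorname{div}u)I$. The twistor operator acts on $u:\R^3\to\mathbb C^2\simeq\R^4$ by
\[
\mathbb Tu=\Big(\partial_ju-\tfrac13\sigma_j\sum_{k=1}^3\sigma_k\partial_ku\Big)_{j=1,2,3},
\qquad x\cdot\sigma=\begin{pmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{pmatrix},
\]
where $\sigma_j$ are the Pauli matrices. The matrices annihilated by $\mathbb T$ are the maps $x\mapsto(x\cdot\sigma)\phi$, with $\phi\in\mathbb C^2$. Since $|(x\cdot\sigma)\phi|=|x||\phi|$, one has $\varrho(\mathbb T)=3$. The space $\Sigma$ is finite-dimensional for all these operators, except for $\cE^D$ when $n=2$.

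Finally, $\Omega$ is a John domain if there are $x_*\in\Omega$ and $c>0$ such that every point of $\Omega$ can be joined to $x_*$ by a curve $\gamma$ in $\Omega$, parametrized by arclength, with $\operatorname{dist}(\gamma(t),\partial\Omega)\ge ct$. Every bounded connected open set with the cone property is a John domain.

\section{Main results}

Our conditions on two r.i.\ spaces $X$ and $Y$ are expressed through the quantity
\[
\kappa_q(X,Y)=\sup\{\|S_qg\|_{X'}:\ \|g\|_{Y'}\le1\}.
\]
By Fubini's theorem, $\int f^*S_1g=\int g^*S_1f$. Thus $\kappa_1(X,Y)<\infty$ if and only if
\[
\Big\|\frac1s\int_0^sf^*(r)\,dr+\int_s^1f^*(r)\,\frac{dr}r\Big\|_Y\le C\|f\|_X\qquad\text{for every }f\in X.
\]
We begin with fields vanishing on the boundary.

\begin{theorem}\label{main0}{\bf[Korn inequalities in $E_0^\bA X(\Omega)$]}
Let $\bA$ be elliptic, let $q=q(\bA)$, and let $X$ and $Y$ be r.i.\ spaces. Consider the following properties.

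\noindent{\rm(i)} $\kappa_q(X,Y)<\infty$.

\noindent{\rm(ii)} $E_0^\bA X(\Omega)\subset W_0^1Y(\Omega)$, and there is a constant $K$ such that
\begin{equation}\label{korn0}
\|\nabla u\|_Y\le K\|\bA u\|_X\qquad\text{for every }u\in E_0^\bA X(\Omega).
\end{equation}
Then {\rm(i)} implies {\rm(ii)}, with $K\le C\kappa_q(X,Y)$. If $\varrho(\bA)=2$, or if $\bA=\mathbb T$, then {\rm(ii)} implies {\rm(i)}, with $\kappa_q(X,Y)\le CK$. Here $C$ depends only on $\bA$ and $\Omega$.
\end{theorem}

The next result dispenses with boundary conditions.

\begin{theorem}\label{main}{\bf[Korn inequalities in $E^\bA X(\Omega)$]}
Let $\Omega$ be a John domain and let $\dim\Sigma<\infty$. Then Theorem \ref{main0} continues to hold with {\rm(ii)} replaced by:

\noindent{\rm(ii$'$)} $E^\bA X(\Omega)\subset W^1Y(\Omega)$, and there is a constant $K$ such that
\begin{equation}\label{korn}
\inf_{w\in\Sigma}\|\nabla u-\nabla w\|_Y\le K\|\bA u\|_X\qquad\text{for every }u\in E^\bA X(\Omega).
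\end{equation}
\end{theorem}

\begin{remark}
If $\log^{1/q}(e/s)\in X'$, then the $X'$-norm of the middle term in \eqref{equiv} is an r.i.\ norm of $g$. When $\varrho(\bA)=2$ or $\bA=\mathbb T$, its associate norm defines the smallest r.i.\ space $Y$ for which \eqref{korn0} or \eqref{korn} holds. If $\log^{1/q}(e/s)\notin X'$, then no such $Y$ exists for these operators.
\end{remark}

For Orlicz spaces, condition (i) can be made explicit.

\begin{theorem}\label{orlicz}{\bf[Balance conditions]}
Let $A$ and $B$ be Young functions and let $q\in\{1,2\}$. Then $\kappa_q(L^A,L^B)<\infty$ if and only if there are $c,t_0>0$ such that, for $t\ge t_0$,
\begin{subequations}
\begin{align}
t\Big(\int_{t_0}^t\frac{B(s)^q}{s^{q+1}}\,ds\Big)^{1/q}&\le A(ct),\label{ba}\\
t\int_{t_0}^t\frac{\wt A(s)}{s^2}\,ds&\le\wt B(ct).\label{bb}
\end{align}
\end{subequations}
If these conditions hold with $q=q(\bA)$, then \eqref{korn0} also holds in the integral form
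\begin{equation}\label{modular}
\int_\Omega B(|\nabla u|)\,dx\le C+\int_\Omega A(C|\bA u|)\,dx,
\end{equation}
and so does \eqref{korn}, under the assumptions of Theorem \ref{main}.
\end{theorem}

The choice $\bA=\cE^D$, $n\ge3$, recovers \cite[Theorems 3.1 and 3.3]{BCD}. The exact range of validity of that characterization is as follows.

\begin{corollary}\label{cor}
The pairs of Orlicz spaces $X=L^A$, $Y=L^B$ for which \eqref{korn0} holds coincide with those satisfying \eqref{bcd} if and only if $\varrho(\bA)=2$.
\end{corollary}

In the following examples, $\bA$ is elliptic and $q=q(\bA)$. Each of them has a counterpart on John domains.

\begin{example}\label{ex1}
If $\alpha\ge0$, then
\[
\|\nabla u\|_{L(\log L)^\alpha}\le C\|\bA u\|_{L(\log L)^{\alpha+1/q}} .
\]
In particular, \eqref{half} holds for the deviatoric gradient when $n\ge3$. The exponent $\alpha+1/q$ cannot be lowered if $\varrho(\bA)=2$ or $\bA=\mathbb T$.
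\end{example}

\begin{example}
By Hardy's inequalities, $\kappa_q(L^p,L^p)$ is comparable to $p+(p-1)^{-1/q}$ for $1<p<\infty$. Hence the best $L^p$ constant is of order $(p-1)^{-1}$ as $p\to1$ whenever $\varrho(\bA)=2$, and of order $(p-1)^{-1/2}$ for $\mathbb T$.
\end{example}

\begin{example}
Let $1\le p<\infty$ and $\gamma>1/p$. The weighted Hardy inequalities yield the Lorentz--Zygmund estimate
\[
\int_0^1\Big(\frac{(\nabla u)^{**}(s)}{\log^{\gamma+1}(e/s)}\Big)^p\frac{ds}s\le C\int_0^1\Big(\frac{(\cE^Du)^{**}(s)}{\log^{\gamma}(e/s)}\Big)^p\frac{ds}s .
\]
\end{example}

\section{Rearrangement estimates for the gradient}

The sufficiency of condition (i) follows from two estimates which involve no function space.

\begin{theorem}\label{suff0}
Let $\bA$ be elliptic and $q=q(\bA)$. Let $u\in E_0^\bA L^1(\Omega)$ satisfy
\begin{equation}\label{finite}
\int_0^1(\bA u)^*\,S_q\chi_{(0,1)}\,ds<\infty .
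\end{equation}
Then $u\in W^1_0L^1(\Omega)$ and, for every measurable $g$ on $(0,1)$,
\begin{equation}\label{rearr}
\int_0^\infty(\nabla u)^*g^*\,ds\le C\int_0^\infty(\bA u)^*\,S_qg\,ds,
\end{equation}
where $C=C(\bA)$.
\end{theorem}

\begin{theorem}\label{suff}
Let $\Omega$ be a John domain, $\dim\Sigma<\infty$ and $q=q(\bA)$. If $u\in E^\bA L^1(\Omega)$ satisfies \eqref{finite}, then $u\in W^1L^1(\Omega)$. Moreover, there is $w\in\Sigma$ such that \eqref{rearr} holds for every $g$, with $(\nabla u-\nabla w)\chi_\Omega$ in place of $\nabla u$ and $C=C(\bA,\Omega)$.
\end{theorem}

The main work lies in the case $q=2$, which takes three lemmas. Lemma \ref{alg} provides the map $\Phi$. Lemma \ref{carl} controls the oscillation of the direction of a field. Lemma \ref{core} combines the two.

For $|\xi|=1$, let $\Pi_\xi$ be the orthogonal projection of $W$ onto $\cA(\R^N\otimes\xi)$. Define the linear map $L_\xi$ by $L_\xi z=a\otimes\xi$ if $\Pi_\xi z=\cA(a\otimes\xi)$. By ellipticity, both maps are well defined and smooth in $\xi$. Given a unit vector $e\in W$, write $z^{\perp e}=z-(z\cdot e)e$.

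\begin{lemma}\label{alg}
Let $\varrho(\bA)\ge3$. There exist a positively $1$-homogeneous map $\Phi:W\to\R^{N\times n}$, smooth away from $0$, and linear maps $m(e,\xi):W\to\R^{N\times n}$, smooth in the unit vectors $e\in W$ and $\xi\in\R^n$, such that
\begin{equation}\label{symbol}
a\otimes\xi-D\Phi(e)\cA(a\otimes\xi)=m(e,\xi)\big(\cA(a\otimes\xi)\big)^{\perp e}\qquad\text{for }a\in\R^N .
\end{equation}
\end{lemma}

\begin{proof}
The rank-one matrices $M$ with $|\cA M|=1$ form a compact manifold. Its tangent vectors, and the differences of its points, have rank at most two. Hence $\cA$ embeds it into the unit sphere of $W$. Extend the inverse map smoothly to this sphere, and then by homogeneity to $W$. The resulting map $\Phi$ satisfies $\Phi(\cA M)=M$ whenever $\operatorname{rank}M\le1$. In particular, $\Phi\circ\Pi_\xi=L_\xi$.

Set $e'=\Pi_\xi e$ and $e''=e-e'$. There are linear maps $\Theta$, smooth in $(e,\xi)$, such that
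\[
\Phi(e)-L_\xi e=\Theta e''.
\]
Indeed, one can take $\int_0^1D\Phi(e'+\tau e'')\,d\tau$ where $e'\ne0$, take $(\Phi(e)-L_\xi e)\otimes e''/|e''|^2$ where $e''\ne0$, and glue these choices by a partition of unity.

Let $z=\cA(a\otimes\xi)$. Then $L_\xi z=a\otimes\xi$ and $(I-\Pi_\xi)z^{\perp e}=-(z\cdot e)e''$. Since $D\Phi(e)e=\Phi(e)$,
\[
(L_\xi-D\Phi(e))z=(L_\xi-D\Phi(e))z^{\perp e}-(z\cdot e)\Theta e''.
\]
Thus \eqref{symbol} holds with $m=L_\xi-D\Phi(e)+\Theta(I-\Pi_\xi)$.
\end{proof}

Let $P_t$ denote convolution with the Poisson kernel $p_t(x)=c_nt(t^2+|x|^2)^{-(n+1)/2}$. We write $\ograd$ and $\Delta$ for the gradient and the Laplacian in $(x,t)\in\R^{n+1}_+$. Given a vector-valued $h\in C_0^\infty(\R^n)$ and $\varepsilon>0$, put $V(x,t)=(P_th(x),\varepsilon)$. This is a harmonic field without zeros. With $e=V/|V|$, one has
\begin{equation}\label{lap}
\Delta|V|=\frac1{|V|}\sum_{j=1}^{n+1}\big|(\partial_jV)^{\perp e}\big|^2\ge\frac{\varepsilon^2}{|V|^3}|\ograd P_th|^2 .
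\end{equation}
Define the nonnegative functions
\[
\delta_V(x,t)=P_{t/2}\big(|V(\cdot,t/2)|\big)(x)-|V(x,t)|,\qquad \mu_V=t\Delta|V|+\delta_V/t .
\]
If $Q$ is a cube with center $x_Q$ and side $\ell$, set $\widehat Q=Q\times(0,\ell]$.

\begin{lemma}\label{carl}
There is a constant $C=C(n)$ such that, for every cube $Q$,
\[
\iint_{\widehat Q}\mu_V\,dx\,dt\le C|Q|\,P_\ell|h|(x_Q).
\]
In particular, $\iint_{\R^{n+1}_+}\mu_V\,dx\,dt\le C\|h\|_{L^1}$.
\end{lemma}

\begin{proof}
Set $v=|V|-\varepsilon$, so that $0\le v\le P_t|h|$. We use two properties of the Poisson kernel: $\chi_{2Q}\le C|Q|p_\tau(x_Q-\cdot)$ if $\ell\le\tau\le2\ell$, and $p_\tau\le3p_\ell$ if $\ell\le\tau\le3\ell$.

Take a cut-off function $\phi\ge0$ at scale $\ell$, equal to $1$ on $\widehat Q$ and supported in $2Q\times[0,2\ell]$. Then $|\Delta(t\phi)|\le C/\ell$, and Green's formula gives
\begin{align*}
\iint t\phi\,\Delta v&=\int(\phi v)(x,0)\,dx+\iint v\,\Delta(t\phi)\\
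&\le C\sup_{0\le t\le2\ell}\int_{2Q}P_t|h|\,dx\le C|Q|P_\ell|h|(x_Q).
\end{align*}

Next, let $\psi(t)=P_{2\ell-t}(v(\cdot,t))(x_Q)$ for $0<t\le\ell$. Then $0\le\psi\le P_{2\ell}|h|(x_Q)$, and
\[
\int_Q\delta_V(x,t)\,dx\le C|Q|P_{2\ell-t}(\delta_V(\cdot,t))(x_Q)=C|Q|\big(\psi(t/2)-\psi(t)\big).
\]
Since $\int_\tau^\ell(\psi(t/2)-\psi(t))\frac{dt}t\le\int_{\tau/2}^\tau\psi(t)\frac{dt}t\le\sup\psi$ for every $\tau\in(0,\ell)$, the first assertion follows. The second one is obtained on letting $Q$ increase to $\R^n$.
\end{proof}

\begin{lemma}\label{core}
Let $\varrho(\bA)\ge3$. If $u\in C_0^\infty(\R^n,\R^N)$ and $\varphi\in C_0^\infty(\R^n,\R^{N\times n})$, then
\begin{equation}\label{pair}
\Big|\int_{\R^n}\nabla u\cdot\varphi\,dx\Big|\le C\int_0^\infty(\bA u)^*(s)\Big(\int_s^\infty\varphi^{**}(r)^2\,\frac{dr}r\Big)^{1/2}ds,
\end{equation}
where $C=C(\bA)$.
\end{lemma}

\begin{proof}
Put $f=\bA u$. We may assume that neither $f$ nor $\varphi$ vanishes identically. Apply Lemma \ref{alg} to the map $(\cA,0)$, with values in $W\times\R$. Fix $\varepsilon>0$, and set
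\[
F=(P_tf,\varepsilon),\qquad G=P_t\nabla u-\Phi(F)+\Phi(0,\varepsilon),\qquad\Psi=P_t\varphi .
\]
All constants below are independent of $\varepsilon$.

\smallskip
\noindent\emph{Step 1: Pointwise bounds for $G$.}
By homogeneity, $D^2\Phi(z)[z,\cdot]=0$ and $|D^2\Phi(z)|\le C/|z|$. Since $F$ and $P_t\nabla u$ are harmonic, the identity in \eqref{lap} yields
\begin{equation}\label{G1}
|\Delta G|\le C\Delta|F| .
\end{equation}

Now fix $(x,t)$, and let $e=F(x,t)/|F(x,t)|$. At this point, $\partial_jG=\partial_jP_t\nabla u-D\Phi(e)\partial_jF$ for $j=1,\dots,n+1$. Keep $e$ fixed, take Fourier transforms, and use \eqref{symbol}. This gives
\[
\partial_jG(x,t)=\int_{\R^n}k(x-y)\,F(y,t/2)^{\perp e}\,dy,\qquad
\widehat k(\xi)=\lambda_j(\xi)\,m\Big(e,\frac\xi{|\xi|}\Big)e^{-\pi t|\xi|},
\]
where $\lambda_j=2\pi i\xi_j$ if $j\le n$, and $\lambda_{n+1}=-2\pi|\xi|$. The constant $(0,\varepsilon)$ does not contribute, since $\int k=0$.

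In a smooth dyadic decomposition of $\widehat k$, the piece supported where $|\xi|\approx R$ has a kernel bounded by $CR^{n+1}e^{-ctR}(1+R|y|)^{-n-2}$, uniformly in $e$. Summing over $R$ shows that
\[
|k(y)|\le C(t+|y|)^{-n-1}\le Ct^{-1}p_{t/2}(y).
\]
On the other hand, $|z^{\perp e}|^2\le2|z|(|z|-e\cdot z)$ for every $z$, and
\[
\int p_{t/2}(x-y)\big(|F|-e\cdot F\big)(y,t/2)\,dy=\delta_F(x,t).
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{G2}
t|\ograd G|\le C\,\delta_F^{1/2}\,(P_t|f|+\varepsilon)^{1/2}.
\end{equation}

At distance $R$ from the origin, $G$ and $\Psi$ are $O(R^{-n})$ and their gradients are $O(R^{-n-1})$. Green's formula on large half-balls therefore yields
\[
\Big|\int G(x,0)\cdot\varphi\,dx\Big|\le\iint t\big(|\Delta G||\Psi|+2|\ograd G||\ograd\Psi|\big).
\]
Insert \eqref{G1} and \eqref{G2}. By Lemma \ref{carl} and the identity $\iint t|\ograd\Psi|^2=\frac12\|\varphi\|_{L^2}^2$, we obtain
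\begin{equation}\label{green}
\Big|\int G(x,0)\cdot\varphi\,dx\Big|\le C\mathcal I+C\varepsilon^{1/2}\|f\|_{L^1}^{1/2}\|\varphi\|_{L^2},
\end{equation}
where
\[
\mathcal I=\iint\Big(\mu_F|\Psi|+\big(\mu_F\,P_t|f|\big)^{1/2}\,t^{1/2}|\ograd\Psi|\Big)dx\,dt .
\]

\smallskip
\noindent\emph{Step 2: Decomposition of the half-space.}
We use a stopping argument in the manner of \cite{CMS}. For $j\in\mathbb Z$, put
\[
s_j=2^{-j},\qquad I_j=s_jf^{**}(s_j)=\int_0^{s_j}f^*\,ds,\qquad\eta_j=\varphi^{**}(s_j),
\]
and
\[
O_j=\{\cM f>c_0f^{**}(s_j)\}\cup\{\cM\varphi>c_0\eta_j\}.
\]
The sets $O_j$ decrease, and $|O_j|\le2s_j$. Let $T_j$ be the union of the boxes $\widehat Q$ over the maximal dyadic cubes $Q\subset O_j$. The sets $T_j$ decrease and have empty intersection. They cover $\R^{n+1}_+$, since $f^{**}(s)\to0$ as $s\to\infty$. Thus the sets $R_j=T_j\setminus T_{j+1}$ form a partition of $\R^{n+1}_+$.

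Recall that $P_t|h|(x)\le C\cM h(y)$ if $|x-y|\le2\sqrt n\,t$. The parent of a maximal cube $Q\subset O_j$ contains a point outside $O_j$. Hence, for such a cube,
\begin{equation}\label{stop1}
P_\ell|f|(x_Q)\le Cf^{**}(s_j),\qquad P_\ell|\varphi|(x_Q)\le C\eta_j .
\end{equation}
If $(x,t)\notin T_{j+1}$, then the dyadic cube containing $x$ with side in $[t,2t)$ contains a point outside $O_{j+1}$. Since $h^{**}(s_{j+1})\le2h^{**}(s_j)$ for every $h$,
\begin{equation}\label{stop2}
P_t|f|\le Cf^{**}(s_j),\qquad|\Psi|\le C\eta_j\qquad\text{in }R_j .
\end{equation}

Set $\mu_j=\iint_{R_j}\mu_F$. By Lemma \ref{carl} and \eqref{stop1},
\begin{equation}\label{tail}
\sum_{i\ge j}\mu_i=\iint_{T_j}\mu_F\le CI_j .
\end{equation}
Next, let $V=(\Psi,\eta_j)$. By \eqref{lap} and \eqref{stop2}, one has $|\ograd\Psi|^2\le C\eta_j\Delta|V|$ in $R_j$. Another application of Lemma \ref{carl} and \eqref{stop1} gives
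\[
\iint_{R_j}t|\ograd\Psi|^2\le Cs_j\eta_j^2 .
\]
These estimates and the Cauchy--Schwarz inequality imply that
\[
\mathcal I\le C\sum_j\big(\mu_j+(\mu_jI_j)^{1/2}\big)\eta_j\le C\sum_j(\mu_jI_j)^{1/2}\eta_j .
\]

\smallskip
\noindent\emph{Step 3: Summation.}
Let $\Gamma_j=(\sum_{i\le j}\eta_i^2)^{1/2}$, which is finite because $\eta_i\le2^i\|\varphi\|_{L^1}$. Put $\gamma_j=\Gamma_j-\Gamma_{j-1}$. Then $\eta_j^2\le2\gamma_j\Gamma_j$, and, by \eqref{tail},
\[
\sum_j\mu_j\Gamma_j=\sum_j\gamma_j\sum_{i\ge j}\mu_i\le C\sum_j\gamma_jI_j .
\]
Consequently,
\[
\mathcal I\le C\Big(\sum_j\mu_j\Gamma_j\Big)^{1/2}\Big(\sum_j\gamma_jI_j\Big)^{1/2}\le C\sum_j\gamma_jI_j
=C\int_0^\infty f^*(s)\Big(\sum_{s_j>s}\eta_j^2\Big)^{1/2}ds .
\]
Since $\eta_j\le2\varphi^{**}$ on $(s_j,2s_j)$, the last integral is bounded by the right-hand side of \eqref{pair}.

Finally, $\Phi$ is Lipschitz continuous, so that $|\nabla u-G(\cdot,0)|\le C|f|$. By \eqref{equiv}, the integral $\int|f||\varphi|\le\int f^*\varphi^*$ is also bounded by the right-hand side of \eqref{pair}. Letting $\varepsilon\to0$ in \eqref{green} concludes the proof.
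\end{proof}

\begin{proof}[Proof of Theorem \ref{suff0}]
We first prove \eqref{rearr} for $u\in C_0^\infty(\R^n,\R^N)$.

If $q=1$, we use that $\nabla u$ is obtained from $\bA u$ by the multiplier $L_{\xi/|\xi|}$. Every operator $T$ with a smooth $0$-homogeneous multiplier satisfies $(Tf)^*\le CS_1f$; see \cite{BR}. Inequality \eqref{rearr} follows by Fubini's theorem.

If $q=2$, note that the left-hand side of \eqref{rearr} is the supremum of $\int\nabla u\cdot\varphi$ over bounded, compactly supported $\varphi$ with $\varphi^*\le g^*$. Mollification does not increase $\varphi^{**}$. Hence \eqref{rearr} follows from \eqref{pair} and \eqref{equiv}.

Now let $u$ be as in the statement, and let $u_k$ be its mollifications. Then $(\bA u_k)^{**}\le(\bA u)^{**}$, and $S_qg$ is non-increasing. By Hardy's lemma,
\[
\int_0^\infty(\nabla u_k)^*g^*\,ds\le C\int_0^1(\bA u)^*S_qg\,ds .
\]
Choose $g=\chi_{(0,\tau)}$. By \eqref{finite} and dominated convergence, the right-hand side tends to $0$ as $\tau\to0$. Thus the functions $\nabla u_k$ are equi-integrable, and their supports lie in a fixed ball. By the Dunford--Pettis theorem, $\nabla u\in L^1(\R^n)$. Hence $\nabla u_k\to\nabla u$ a.e., and Fatou's lemma gives \eqref{rearr}.
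\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
We use chains of balls, as in \cite{DRS,DG}. Cover $\Omega$ by balls $\cB_i$, $i\ge0$, with centers $x_i$ and radii $r_i=\operatorname{dist}(x_i,\partial\Omega)/100$, such that the balls $\frac15\cB_i$ are disjoint and $x_*\in\cB_0$. The balls $10\cB_i$ have bounded overlap. Call $i$ and $j$ neighbors if $2\cB_i\cap2\cB_j\ne\emptyset$. In this case $r_i$ and $r_j$ are comparable, and $2\cB_j\subset10\cB_i$. Let $\phi_i\in C_0^\infty(2\cB_i)$ be a partition of unity with $|\nabla\phi_i|\le C/r_i$.

The balls $\cB_j$ which meet the John curve from $x_i$ include a chain of distinct balls joining $\cB_i$ to $\cB_0$, in which consecutive indices are neighbors. By the John condition, there is $\lambda=\lambda(\Omega)\ge10$ such that $\cB_i\subset\lambda\cB_j$ for every $j$ in this chain. We may assume that the same inclusion holds for every neighbor $j$ of $i$.

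Set $f=\bA u$, and let $a_i$ be the mean of $|f|$ over $10\cB_i$. Choose $w_i\in\Sigma$ satisfying \eqref{poinc} on $10\cB_i$. The elements of $\Sigma$ are polynomials of bounded degree. Hence, if $i$ and $j$ are neighbors,
\begin{equation}\label{neigh}
r_i^{-1}|w_i-w_j|+|\nabla(w_i-w_j)|\le C(a_i+a_j)\qquad\text{in }\lambda\cB_i\cup\lambda\cB_j .
\end{equation}
Let $x\in2\cB_i$ be a Lebesgue point of $u$ and $f$. Apply \eqref{poinc} on the balls with center $x$ and radii $2^{-k}r_i$, $k\ge0$. The values at $x$ of the resulting polynomials converge to $u(x)$. Estimating their consecutive differences as in \eqref{neigh}, and summing, we get
\begin{equation}\label{riesz}
|u(x)-w_i(x)|\le C\int_{10\cB_i}\frac{|f(y)|}{|x-y|^{n-1}}\,dy .
\end{equation}

Write $u=v+z$, where $v=\sum_i\phi_i(u-w_i)$ and $z=\sum_i\phi_iw_i$. By \eqref{poinc}, the series for $v$ and for $\bA v$ converge in $L^1(\R^n)$, so that $v\in E_0^\bA L^1(\Omega)$. By \eqref{riesz},
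\[
|\bA v(x)|\le|f(x)|+C\sum_i\frac{\chi_{2\cB_i}(x)}{r_i}\int_{10\cB_i}\frac{|f(y)|}{|x-y|^{n-1}}\,dy .
\]
The operator acting on $|f|$ on the right-hand side is bounded in $L^1$ and in $L^\infty$. Therefore $(\bA v)^{**}\le Cf^{**}$. By Theorem \ref{suff0} and Hardy's lemma, $\int(\nabla v)^*g^*\le C\int f^*S_qg$.

On $\cB_i$ one has $z-w_0=(w_i-w_0)+\sum_j\phi_j(w_j-w_i)$. Apply \eqref{neigh} along the chain and to the neighbors of $i$. This gives $|\nabla(z-w_0)|\le C\sum_ja_j\chi_{\lambda\cB_j}$ in $\Omega$. Hence, if $\varphi^*\le g^*$,
\[
\int_\Omega|\nabla(z-w_0)||\varphi|\,dx\le C\sum_j\int_{10\cB_j}|f|\,\cM\varphi\,dx\le C\int_0^1f^*g^{**}\,ds .
\]
Adding the two estimates proves the theorem with $w=w_0$.
\end{proof}

\section{Necessary conditions for Korn inequalities}

Lipschitz fields supported in a ball suffice to show that our conditions are necessary.

\begin{theorem}\label{nec}
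Let $\varrho(\bA)=2$ or $\bA=\mathbb T$, and let $q=q(\bA)$. Let $\cB\subset\Omega$ be a ball. Assume that $\|\nabla u\|_Y\le K\|\bA u\|_X$ for every Lipschitz field $u$ vanishing outside $\cB$. Then $\kappa_q(X,Y)\le CK$, where $C=C(\bA,|\cB|)$.
\end{theorem}

The term $g^{**}$ is handled with the radial fields of \cite{BCD}. For the term $H_qg$ we use laminates, as in \cite{CFM,BCD}, but tailored to the given functions. When $q=1$, our laminate is a martingale transform, as in \cite{Ca1}. When $q=2$, it is a random walk near a cone of rank-one matrices.

By a laminate we mean here a random matrix $Z$ obtained from a constant matrix $Z_0$ by finitely many splittings. In each of them, a current value $M$ is replaced with $M+R$ or $M-R$, with equal probabilities, where $\operatorname{rank}R\le1$. The following fact is a special case of \cite[Lemma 3.2]{MS}.

\begin{lemma}\label{lam}
Let $Z$ be a laminate and let $\varepsilon>0$. There is a Lipschitz map $v$ on $\cB$, equal to $Z_0x$ on $\partial\cB$, with the following property. Up to a null set, $\cB$ is partitioned into sets, one for each value $M$ of $Z$ and of measure $|\cB|\,\mathbb P(Z=M)$, on which $|\nabla v-M|<\varepsilon$.
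\end{lemma}

\begin{proof}[Proof of Theorem \ref{nec}]
Suppose that a function vanishes outside $\cB$, and has the same distribution as $h$ with respect to the normalized measure on $\cB$. Then its norm in any r.i.\ space lies between $|\cB|\,\|h\|$ and $\|h\|$. We use this without further mention.

\smallskip
\noindent\emph{Part 1: The term $g^{**}$.}
Assume that $\cB$ has center $0$ and radius $R$. Let $h\ge0$ be a bounded function on $(0,1)$ vanishing near $0$, and put $\bar h(r)=h((r/R)^n)$. Testing with $u=a\int_{|x|}^R\bar h\,dr$, where $|a|=1$, gives
\begin{equation}\label{emb}
\|h\|_Y\le CK\|h\|_X .
\end{equation}
Next, take $J\in\ker\cA$ with $|J|=1$, and $u=Jx\int_{|x|}^R\bar h(r)\frac{dr}r$. Then
\[
|\bA u|\le C\bar h(|x|),\qquad\int_{|x|}^R\bar h(r)\frac{dr}r\le|\nabla u|+\bar h(|x|).
\]
Together with \eqref{emb}, this yields $\|\int_s^1h(r)\frac{dr}r\|_Y\le CK\|h\|_X$. Both inequalities extend to all $h\ge0$ by monotone convergence. By duality,
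\begin{equation}\label{necP}
\|g^{**}\|_{X'}\le CK\|g\|_{Y'} .
\end{equation}

\smallskip
\noindent\emph{Part 2: Reduction of the term $H_qg$.}
It remains to show that
\[
\int_0^1h\,H_qg\,ds\le CK\|h\|_X\|g\|_{Y'}
\]
for non-increasing $h,g\ge0$. We may assume that $g$ is defined and positive on $(0,1]$. We may also assume that
\[
h=\sum_{l=0}^L\alpha_l\chi_{(0,s_l)},\qquad\alpha_l\ge0,\quad s_l=2^{-l}.
\]
Indeed, any non-increasing $h_0\geq 0$ is majorized on $(s_{L+1},1)$ by such a function $h$ with $h\le h_0(\cdot/2)$.

Set $g_k=g(s_k)$ and $\Gamma_l=(\sum_{k=0}^lg_k^q)^{1/q}$. For $s<s_l$ one has
\[
H_qg(s)\le\Gamma_l+g(s)+\int_s^{s_l}g(r)\frac{dr}r .
\]
Hence $\int hH_qg\le\sum_l\alpha_ls_l\Gamma_l+2\int hg$. In view of \eqref{emb}, it suffices to prove that
\begin{equation}\label{goal}
\sum_{l=0}^L\alpha_ls_l\Gamma_l\le CK\|h\|_X\|g\|_{Y'} .
\end{equation}

Define $m_k=s_k^{-1}\sum_{l\ge k}\alpha_ls_l$. Then
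\[
m_0=\int_0^1h\,ds,\qquad m_{L+1}=0,\qquad 2m_k=2\alpha_k+m_{k+1}.
\]
We shall construct a laminate $Z$ in stages $k=0,\dots,L$. In each stage, half of the remaining probability is stopped. The laminate will have the following properties:
\begin{itemize}
\item[(a)] $|Z_0|\le Cm_0$ and $\|\cA Z\|_X\le C\|h\|_X$;
\item[(b)] for suitable numbers $b_k$, there are disjoint events $E_k$, with $s_k/4\le\mathbb P(E_k)\le s_k/2$, on which $|Z|\ge b_k$.
\end{itemize}
Given such a laminate, test with $u=v-Z_0x$, where $v$ is as in Lemma \ref{lam}, and let $\varepsilon\to0$. By (a) and \eqref{emb},
\[
\|Z\|_Y\le CK\big(\|\cA Z\|_X+|Z_0|\,\|1\|_X\big)\le CK\|h\|_X .
\]
The rearrangement of $\sum_kg_k\chi_{E_k}$ does not exceed $g$. Thus, by (b),
\begin{equation}\label{gain}
\sum_{k=0}^Ls_kb_kg_k\le4\|Z\|_Y\|g\|_{Y'}\le CK\|h\|_X\|g\|_{Y'} .
\end{equation}

\smallskip
\noindent\emph{Part 3: The case $\varrho(\bA)=2$.}
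There are rank-one matrices $M_+$ and $M_-$ such that $\cA M_+=\cA M_-=:z$ and $|M_+-M_-|=2$. Start from $Z_0=m_0M_+$. At stage $k$, the current value $Z_k$ satisfies $\cA Z_k=m_kz$. Put $b_k=m_{k+1}-m_k=m_k-2\alpha_k$, and split $Z_k$ into
\[
Z_{k+1}=Z_k+b_kM\qquad\text{and}\qquad Z_k'=Z_k-b_kM,
\]
where $M\in\{M_+,M_-\}$. The value $Z_k'$ is stopped. Its two possible choices are at distance $2|b_k|$ from each other, so we can choose $M$ such that $|Z_k'|\ge b_k$. This gives (b).

Moreover, $\cA Z_k'=2\alpha_kz$ and $\cA Z_{L+1}=0$. Since $\alpha_k\le h$ on $(s_{k+1},s_k)$, property (a) holds. Finally,
\[
\sum_ks_kb_kg_k=\sum_l\alpha_ls_l\Gamma_l-2\sum_k\alpha_ks_kg_k\ge\sum_l\alpha_ls_l\Gamma_l-2\int_0^1hg\,ds .
\]
Hence \eqref{goal} follows from \eqref{gain} and \eqref{emb}.

\smallskip
\noindent\emph{Part 4: The case $\bA=\mathbb T$.}
Write $\zeta=x_1+ix_2$. For $r\in\R$ and $z,\omega\in\mathbb C$, let $[r,z,\omega]$ denote the real-linear map
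\[
x\mapsto\big(r\zeta+(z-\omega)\bar\zeta,\ \omega x_3\big)\in\mathbb C^2 .
\]
The map $[0,0,\omega]$ equals $(x\cdot\sigma)(0,-\omega)^T$, and so lies in $\ker\cA$. Therefore
\[
|\cA[r,z,\omega]|\le C(|r|+|z|),\qquad|[r,z,\omega]|\ge|\omega| .
\]
The maps $[0,\omega,\omega]$, and the maps $[1,e,0]$ with $|e|=1$, have rank at most one. Set
\[
d_k=\frac1{s_k}\sum_{l\ge k}\alpha_ls_l\frac{g_k^2}{\Gamma_l^2},\qquad D_k=\sum_{i=0}^kd_i,\qquad b_k=(2m_kd_k+d_k^2)^{1/2},
\]
and $D_{-1}=0$.

Start from $Z_0=[m_0,m_0,0]$. At the beginning of stage $k$, every value which has not been stopped has the form $[m_k-D_{k-1},m_ke,\omega]$, with $|e|=1$. We perform two splittings.

First, add $\pm[0,ib_ke,ib_ke]$. Since $m_k^2+b_k^2=(m_k+d_k)^2$, each new value has the form
\begin{equation}\label{state}
[y-D_k,\ ye',\ \omega'],\qquad|e'|=1,
\end{equation}
with $y=m_k+d_k$. For at least one of the two signs, $|\omega'|\ge b_k$.

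Second, split \eqref{state} in the direction $[1,e',0]$ into the values corresponding to $y=m_{k+1}$ and to $y=2\alpha_k+2d_k$. The former has the form required at stage $k+1$. The latter is stopped. This splitting leaves $\omega'$ unchanged, and hence (b) holds.

On the values stopped at stage $k$, one has $|\cA Z|\le C(\alpha_k+D_k)$. On those remaining after stage $L$, one has $|\cA Z|\le CD_L$. Thus $\|\cA Z\|_X\le C\|h+D\|_X$, where $D=\sum_kd_k\chi_{(0,s_k)}$. Now,
\[
\int_0^sD\,dr=\sum_l\alpha_l\sum_{k\le l}\frac{g_k^2}{\Gamma_l^2}\,\frac{s_l}{s_k}\min\{s,s_k\}\le\sum_l\alpha_l\min\{s,s_l\}=\int_0^sh\,dr .
\]
Hence $\|D\|_X\le\|h\|_X$, and (a) holds. Finally, by the Cauchy--Schwarz inequality,
\[
s_kb_k\ge s_k(m_kd_k)^{1/2}\ge\sum_{l\ge k}\alpha_ls_l\frac{g_k}{\Gamma_l}.
\]
It follows that $\sum_ks_kb_kg_k\ge\sum_l\alpha_ls_l\Gamma_l$, and \eqref{gain} yields \eqref{goal}.
\end{proof}

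\section{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{main0} and \ref{main}]
Assume (i). Then $S_q\chi_{(0,1)}\in X'$, so that \eqref{finite} holds whenever $\bA u\in X$. The right-hand side of \eqref{rearr} is at most $C\kappa_q(X,Y)\|\bA u\|_X\|g\|_{Y'}$. Taking the supremum over $g$ in Theorems \ref{suff0} and \ref{suff} gives \eqref{korn0} and \eqref{korn}. Also, $X\subset Y$, because $g^*\le S_qg$. The stated inclusions follow.

The converse in Theorem \ref{main0} is contained in Theorem \ref{nec}. As for Theorem \ref{main}, take a ball $\cB\subset\Omega$ with $|\cB|\le\frac12$, and a Lipschitz field $u$ vanishing outside $\cB$. Every $w\in\Sigma$ is a polynomial of bounded degree, whence
\[
\|\nabla w\|_Y\le C\|1\|_Y\int_{\Omega\setminus\cB}|\nabla w|\,dx\le C\|\nabla u-\nabla w\|_Y .
\]
Thus \eqref{korn} implies that $\|\nabla u\|_Y\le CK\|\bA u\|_X$, and Theorem \ref{nec} applies.
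\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
Here constants may depend on $A$ and $B$. Observe that \eqref{ba} forces $\wt A$ to be finite-valued, and \eqref{bb} forces $B$ to be finite-valued.

\smallskip
\noindent\emph{Sufficiency.}
Let $B_0(t)=B((t-t_0)_+)$ and $b(t)=B_0(t)/t$. Then $B_0(t)\le B(t)\le B(t_0)+B_0(2t)$, and
\[
t\Big(\int_0^tb(x)^q\frac{dx}x\Big)^{1/q}\le A(ct)\qquad\text{for every }t\ge0 .
\]
Let $h,g\ge0$ be non-increasing on $(0,1)$. We have $\wt A(y)\le\int_0^{2y}\wt A(\lambda)\frac{d\lambda}\lambda$ and $|\{g^{**}>2\lambda\}|\le\lambda^{-1}\int_{\{g>\lambda\}}g$. Hence, by \eqref{bb},
\begin{equation}\label{modP}
\int_0^1\wt A(g^{**}/4)\,ds\le\wt A(t_0)+\int_{\{g>t_0\}}g\int_{t_0}^g\frac{\wt A(\lambda)}{\lambda^2}\,d\lambda\,ds\le C+\int_0^1\wt B_0(cg)\,ds .
\end{equation}

Fix $s$ with $h(s)>0$. For $s<r<1$, use Young's inequality $g(r)\le b(x)+\wt B_0(g(r))/x$ with $x=h(s)\sqrt{s/r}$. Multiply by $g(r)^{q-1}/r$, integrate over $(s,1)$, and apply H\"older's inequality. We obtain
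\[
h(s)H_qg(s)^q\le2H_qg(s)^{q-1}A(ch(s))+g(s)^{q-1}\psi(s),\qquad\psi(s)=\int_s^1\frac{\wt B_0(g(r))}{\sqrt{sr}}\,dr .
\]
Distinguishing whether or not $H_qg(s)\le g(s)$, we deduce that $hH_qg\le hg+2A(ch)+\psi$. Moreover, $\int_0^1\psi=2\int_0^1\wt B_0(g)$, and $hg\le hg^{**}\le A(4h)+\wt A(g^{**}/4)$. Together with \eqref{modP}, this gives
\begin{equation}\label{mod}
\int_0^1h\,S_qg\,ds\le C+\int_0^1A(Ch)\,ds+\int_0^1\wt B_0(Cg)\,ds .
\end{equation}
Since $L^{B_0}=L^B$, it follows that $\kappa_q(L^A,L^B)<\infty$.

Now combine \eqref{rearr}, applied to $2u$, with \eqref{mod}, after rescaling $h$ and $g$. This yields
\[
\int_0^1 2(\nabla u)^*g\,ds\le C+\int_\Omega A(C|\bA u|)\,dx+\int_0^1\wt B_0(g)\,ds .
\]
Choose $g=B_0'(\min\{2(\nabla u)^*,k\})$, use the equality case of Young's inequality, and let $k\to\infty$. Inequality \eqref{modular} follows. The same argument applies to $\nabla u-\nabla w$, by Theorem \ref{suff}.

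\smallskip
\noindent\emph{Necessity.}
Let $\kappa_q(L^A,L^B)<\infty$. By \cite[Lemma 5.2]{Ci}, the boundedness of $g\mapsto g^{**}$ from $L^{\wt B}(0,1)$ into $L^{\wt A}(0,1)$ is equivalent to \eqref{bb}. It remains to prove \eqref{ba}.

Put $b_0=0$ and $b_i=2^{-i}B(2^i)$ for $i\ge1$. This sequence is non-decreasing. Let $I=(\sum_{i=1}^Lb_i^q)^{1/q}$, with $L$ so large that $I\ge1$. Define
\[
\tau_i=2^{-i}b_i^{q-1}I^{-q},\qquad g=\max_{1\le i\le L}b_i\chi_{(0,\tau_i)},\qquad s=2^{-L-1}/I,
\]
where indices with $b_i=0$ are omitted. Note that $\tau_i\le1$. Since $\wt B(b_i)\le B(2^i)$, we have
\[
\int_0^1\wt B(g)\,dr\le\sum_i\tau_iB(2^i)=1 .
\]
Hence $\|H_qg\|_{L^{\wt A}}\le C$. On the other hand, $g^q\ge\sum_i(b_i^q-b_{i-1}^q)\chi_{(0,\tau_i)}$, so that
\begin{align*}
H_qg(s)^q&\ge\sum_i(b_i^q-b_{i-1}^q)\Big((L+1-i)\log2-(q-1)\log\frac I{b_i}\Big)\\
&\ge I^q\log2-\frac{q-1}q\int_0^{I^q}\log\frac{I^q}y\,dy\ \ge\ \Big(\log2-\frac12\Big)I^q .
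\end{align*}
Thus $H_qg\ge I/6$ on $(0,s)$, and therefore $\wt A(I/(6C))\le1/s=2^{L+1}I$. By Young's inequality,
\[
2^{L+2}I\le A(24C\,2^L)+2^{L+1}I .
\]
For $2^{L-1}\le t\le2^L$, we conclude that
\[
t\Big(\int_1^t\frac{B(x)^q}{x^{q+1}}\,dx\Big)^{1/q}\le2^LI\le A(48Ct),
\]
which proves \eqref{ba}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\varrho(\bA)=2$, apply Theorems \ref{main0} and \ref{orlicz}. If $\varrho(\bA)=1$, then \eqref{korn0} fails for $A(t)=B(t)=t^2$, although \eqref{bcd} holds. If $\varrho(\bA)\ge3$, take $A(t)=t\log^{1/2}(e+t)$ and $B(t)=t$. This pair satisfies \eqref{ba} with $q=2$, and \eqref{bb}. Hence \eqref{korn0} holds, although the first condition in \eqref{bcd} fails.
\end{proof}

\end{document}
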